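\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newenvironment{defin}{\medskip\noindent{\sc Definition}. }{\goodbreak\medskip}
\newenvironment{nota}{\medskip\noindent{\sc Notations}. }{\goodbreak\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remark}. }{\goodbreak\medskip}

\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}
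\title{Optimal relations between Green bundles, Lyapunov exponents and tangent cones for globally positive diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\sl We consider a minimizing measure of a globally positive diffeomorphism of the $2n$-dimensional annulus and its two Green bundles $G_-$ and $G_+$. We give an optimal form to the relations that M.-C.~Arnaud found between these bundles, the Lyapunov exponents and the support of the measure.
\begin{enumerate}
\item[$\bullet$] We determine exactly which Lyapunov spectra are compatible with $n$ given mean angles between $G_-$ and $G_+$. This yields the best possible lower bound for the smallest positive exponent.
\item[$\bullet$] We build a $C^{1,1}$ subaction whose generalized Hessian lies between $G_-$ and $G_+$ on the Aubry set. It is $C^2$ if the two bundles coincide on this set.
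\item[$\bullet$] We bound the sum of the positive exponents from below by the symplectic aperture of the paratingent cone of the support.
\end{enumerate}
\end{abstract}

\section*{Introduction}

Along an action minimizing orbit of a twist map, the forward and backward images of the vertical converge to two invariant Lagrangian bundles, the Green bundles. M.-C.~Arnaud showed that the gap between them governs both the Lyapunov exponents of a minimizing measure and the regularity of its support. She did so on the 2-dimensional annulus \cite{A11}, for Tonelli flows \cite{A12}, and for twist maps in every dimension \cite{A13,A16}. The article \cite{A16} counts the zero exponents, bounds the smallest positive one from below, and confines a tangent cone of the support between two enlargements of the Green bundles. Our aim is to find the optimal form of these relations.

\begin{nota}
We write $\A_n=\T^n\times\R^n$ and $\omega=dq\wedge dp$. The vertical at $x$ is $V(x)=\{0\}\times\R^n$. Symmetric matrices are ordered as quadratic forms, and the Lagrangian subspaces transverse to the vertical are ordered as the symmetric matrices of which they are the graphs.
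\end{nota}

\begin{defin}
A diffeomorphism $f$ of $\A_n$ is {\em globally positive} if it has a lift $F$ such that
$$F(q,p)=(Q,P)\iff p=-\frac{\partial S}{\partial q}(q,Q)\ \text{ and }\ P=\frac{\partial S}{\partial Q}(q,Q),$$
where $S$ is a $C^2$ function with $S(q+m,Q+m)=S(q,Q)$ for $m\in\Z^n$ and $\frac{\partial^2S}{\partial q\partial Q}(\xi,\xi)\le-\alpha|\xi|^2$ for some constant $\alpha>0$.

An orbit $(q_k,p_k)_{k\in\Z}$ is {\em minimizing} (resp. {\em locally minimizing}) if each finite segment of $(q_k)$ is a minimum (resp. a local minimum) of the action $\sum S(q_k,q_{k+1})$ with fixed ends. An invariant probability measure is {\em minimizing} if its support consists of minimizing orbits. It is {\em locally minimizing} if its support is compact and consists of locally minimizing orbits. It is {\em strongly minimizing} if it minimizes the mean action $\int S\,d\mu$.
\end{defin}

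An ergodic minimizing measure has compact support (proposition \ref{Pmather}), so it is locally minimizing. Along a locally minimizing orbit, $G_k(x)=Df^kV(f^{-k}x)$ is the graph of a symmetric matrix $S_k(x)$ for each $k\ne0$. The Green bundles $G_\pm$ are the graphs of $S_\pm=\lim_{k\to+\infty}S_{\pm k}$, and $S_{-1}<S_-\le S_+<S_1$.

\begin{nota}
We put $\Delta=S_+-S_-$ and $H=S_1-S_{-1}$. The eigenvalues
$$1>\theta_1(x)\ge\dots\ge\theta_n(x)\ge0$$
of $H^{-1}\Delta$ measure the angles between the Green bundles, and they do not depend on a choice of metric. If $\mu$ is an ergodic locally minimizing measure, its Lyapunov exponents are written $\pm\lambda_j$ with $\lambda_1\ge\dots\ge\lambda_n\ge0$, and its {\em mean angles} are
$$\ell_j=\int\artanh\theta_j\,d\mu\qquad(1\le j\le n).$$
\end{nota}

\begin{thm}\label{Tineq}
Let $\mu$ be an ergodic locally minimizing measure of a globally positive diffeomorphism of $\A_n$. Then:
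\begin{enumerate}
\item[(i)] $\lambda_j=0$ if and only if $\ell_j=0$;
\item[(ii)] $\lambda_k+\dots+\lambda_n\ge\ell_k+\dots+\ell_n$ for every $k\in\{1,\dots,n\}$;
\item[(iii)] if equality holds in (ii) for some $k$, then $\lambda_j=\ell_j$ for every $j\ge k$.
\end{enumerate}
In the case (iii), we even have $\theta_j=\tanh\lambda_j$ almost everywhere for $j\ge k$.
\end{thm}

Point (i) restates Arnaud's count of the zero exponents \cite[Theorem 1]{A16}. The other points are new, and they complete the list of all relations between the two sequences.

\begin{thm}\label{Treal}
Let $\lambda_1\ge\dots\ge\lambda_n\ge0$ and $\ell_1\ge\dots\ge\ell_n\ge0$ be any real numbers that satisfy (i), (ii) and (iii). Then they are the non-negative exponents and the mean angles of a strongly minimizing periodic orbit of some $C^\infty$ globally positive diffeomorphism of $\A_n$.
\end{thm}

For instance, the natural guess $\lambda_j\ge\ell_j$ is false in general, since $\ell=(3,1)$ and $\lambda=(2.1,\,2.1)$ occur together. It is true for the smallest positive exponent. Let $q_+$ denote the smallest positive eigenvalue.

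\begin{cor}\label{Csmall}
Assume in theorem \ref{Tineq} that $\mu$ has a positive exponent, and let $\lambda(\mu)$ be the smallest one. Write the quadratic forms $\Delta$ and $H$ in any basis that depends measurably on $x$, and let $C$ be an upper bound for $\|H\|$ on $\supp\mu$. Then
$$\lambda(\mu)\ge\int\artanh\Big(\frac{q_+(\Delta(x))}{C}\Big)\,d\mu(x).$$
For every $n$ and every $t\in(0,1)$, there is an example with $q_+(\Delta)/C=t$ for which this is an equality.
\end{cor}

Theorem 2 of \cite{A16} is this inequality with $\frac12\log(1+t)$ in place of $\artanh t$. The new function is more than twice the old one, and it is unbounded. We also obtain sharp upper bounds for the exponents (proposition \ref{Pupper}).

\medskip
We now turn to the shape of the support. Replacing $S$ by $S-\langle c,Q-q\rangle-d$, with $c\in\R^n$ and $d\in\R$, only conjugates $f$ by a vertical translation. What follows applies to each of these {\em normalizations} of $S$.

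\begin{defin}
A {\em subaction} is a continuous $\Z^n$-periodic function $v$ such that $v(Q)-v(q)\le S(q,Q)$ for all $q,Q$. It {\em calibrates} an orbit if equality holds at each step of this orbit. We denote by $\tA(v)$ the union of the orbits calibrated by $v$, and by $\Ac(v)$ its projection on $\T^n$.
\end{defin}

When the minimal mean action is normalized to $0$, subactions exist \cite{GT}. Each $\tA(v)$ then contains the Aubry set and the supports of the strongly minimizing measures, and it is the Aubry set for a suitable $v$ (see \cite{Z10}).

\begin{defin}
Let $g$ be a function defined near $q\in\R^n$ and let $W$ be a symmetric matrix. We write $\partial^2g(q)\le W$ if, for each $\eps>0$, the function $y\mapsto g(y)-\frac12\langle Wy,y\rangle-\eps|y|^2$ is concave on some ball centered at $q$. We write $\partial^2g(q)\ge W$ if $\partial^2(-g)(q)\le-W$.

The {\em paratingent cone} $P_xE$ of a set $E\subset\A_n$ at $x$ is the set of limits of sequences $t_k(y_k-z_k)$, where $t_k\in\R$ and $y_k,z_k\in E$ tend to $x$. We write $G_-(x)\le P_xE\le G_+(x)$ if each vector of this cone has the form $(\xi,W\xi)$ with $S_-(x)\le W\le S_+(x)$.
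\end{defin}

\begin{thm}\label{Tsub}
Let $v$ be a subaction such that $\tA(v)\ne\emptyset$. There exists a $C^{1,1}$ subaction $u$, equal to $v$ on $\Ac(v)$ and $C^\infty$ outside $\Ac(v)$, such that the graph $\Gamma$ of $du$ contains $\tA(v)$ and, for every $x=(q,p)\in\tA(v)$,
$$S_-(x)\le\partial^2u(q)\le S_+(x)\qquad\text{and}\qquad G_-(x)\le P_x\Gamma\le G_+(x).$$
In particular, if $G_-=G_+$ on $\tA(v)$, then $u$ is $C^2$.
\end{thm}

The Green bundles cannot be replaced here by closer subspaces (see the end of section \ref{sshape}). To link the shape directly with the exponents, we define the {\em aperture} of $\supp\mu$ at $x$:
$$\kappa(x)=\sup\big\{|\omega(w_1,w_2)|\ ;\ w_i=(\xi_i,\eta_i)\in P_x(\supp\mu),\ \langle H(x)\xi_i,\xi_i\rangle\le1\big\}.$$

\begin{cor}\label{Ccone}
Let $\mu$ be an ergodic minimizing measure or any strongly minimizing measure. Then
$$\forall x\in\supp\mu,\qquad G_-(x)\le P_x(\supp\mu)\le G_+(x).$$
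If $\mu$ is ergodic, the rank of $\omega$ on the span of $P_x(\supp\mu)$ is almost everywhere at most the number of non-zero exponents, and
$$\lambda_1+\dots+\lambda_n\ge\int\artanh\kappa\,d\mu .$$
\end{cor}

Theorem 3 of \cite{A16} concerns strongly minimizing measures, the smaller limit contingent cone, and the wider interval $[S_--c_0\Delta,\,S_++c_0\Delta]$ with $c_0=\frac{\sqrt{13}}3-\frac56$.

\subsection*{Some related results}

To our knowledge, the bound of \cite{A16} was the best one available for the smallest positive exponent of these maps. An exact formula for the sum of the positive exponents is given in \cite{A13}. The idea of reducing by $G_-\cap G_+$ and of measuring lengths with $\Delta$ comes from \cite{A12,A13,A16}. We add to it a comparison of the forward and backward steps at the same point. Partial sums of exponents of monotone cocycles were estimated by M.~Wojtkowski \cite{W} in terms of other quantities.

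For autonomous Tonelli Hamiltonians, K.~Zhang \cite{Zh} proved that the paratingent cone of the Aubry set lies between the Green bundles, which answered two questions of Arnaud. The case $n=1$ for twist maps is in \cite{A11}. The first assertion of corollary \ref{Ccone} is thus the counterpart of Zhang's theorem for maps, and we borrow from him the use of anisotropic semiconcavity. Theorem \ref{Tsub} is a stronger kind of statement: it controls a whole Lagrangian graph through the Aubry set, and this graph comes from a subaction. We do not treat flows here.

Subsolutions of class $C^{1,1}$ were built by P.~Bernard \cite{B07} with the regularization of Lasry and Lions \cite{LL}, and in discrete time by M.~Zavidovique and P.~Bernard \cite{Z10,BZ}. These constructions do not relate the Hessian to the Green bundles. Smoother subsolutions exist when the Aubry set is a finite union of hyperbolic periodic orbits \cite{B07b}, a situation opposite to that of our $C^2$ statement.

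\subsection*{Structure of the article}

Section \ref{sgreen} describes the cocycle induced on $G_+/(G_-\cap G_+)$. Theorems \ref{Tineq} and \ref{Treal} and corollary \ref{Csmall} are proved in section \ref{ssize}. Theorem \ref{Tsub} and corollary \ref{Ccone} are proved in section \ref{sshape}. The appendix contains two lemmas of linear algebra and a classical property of minimizing measures.

\section{Green bundles and the reduced cocycle}\label{sgreen}

\subsection{The Riccati equation}

We use the following result of Bialy and MacKay \cite{BM}, in the form given in \cite[section 2.3]{A13}.

\begin{prop}\label{Pgreen}
Along a locally minimizing orbit, $G_k$ is transverse to the vertical for every $k\ne0$, the limits $G_\pm$ exist and are invariant by $Df$, and
$$\forall k\ge1,\qquad S_{-k}<S_{-k-1}<S_-\le S_+<S_{k+1}<S_k .$$
\end{prop}

\begin{nota}
Let $x=(q,p)$ and $F(x)=(Q,P)$. A matrix without a prime is evaluated at $x$, and a matrix with a prime is evaluated at $f(x)$. We put
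$$b=-\Big(\frac{\partial^2S}{\partial q_i\partial Q_j}(q,Q)\Big)_{i,j},\qquad A=S_1-S_+,\qquad B=S_--S_{-1}.$$
Thus $\|b^{-1}\|\le1/\alpha$, $A>0$, $B>0$ and $H=A+B+\Delta$.
\end{nota}

Differentiating the definition of $F$, we find $S_{-1}=-\frac{\partial^2S}{\partial q^2}(q,Q)$, $S_1'=\frac{\partial^2S}{\partial Q^2}(q,Q)$ and
\begin{equation}\label{Elin}
\delta p=S_{-1}\,\delta q+b\,\delta Q,\qquad \delta P=-{}^tb\,\delta q+S_1'\,\delta Q .
\end{equation}
Hence, for $W>S_{-1}$, $Df$ sends the graph of $W$ to the graph of
$$\Phi(W)=S_1'-{}^tb\,(W-S_{-1})^{-1}b,$$
and $\delta Q=b^{-1}(W-S_{-1})\delta q$ on this graph. The map $\Phi$ is a bijection from $\{W>S_{-1}\}$ onto $\{W<S_1'\}$. The invariance of $G_\pm$ reads
\begin{equation}\label{Eric}
A'={}^tb\,(B+\Delta)^{-1}b,\qquad A'+\Delta'={}^tb\,B^{-1}b .
\end{equation}
In the coordinate $\delta q$, the restriction of $Df$ to $G_+$ is $M=b^{-1}(B+\Delta)=A'^{-1}\,{}^tb$. On the support of a locally minimizing measure, $b^{\pm1}$ and $H$ are bounded. By (\ref{Eric}), so are $A^{\pm1}$, $B^{\pm1}$ and $M^{\pm1}$. In particular the $\ell_j$ are finite.

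\begin{remk}
The function $\check S(q,Q)=S(Q,q)$ generates the conjugate of $f^{-1}$ by $(q,p)\mapsto(q,-p)$. This {\em time reversal} exchanges $S_k$ with $-S_{-k}$ and $S_+$ with $-S_-$.
\end{remk}

\subsection{The reduced cocycle}

Let $\mu$ be an ergodic locally minimizing measure. By (\ref{Eric}),
\begin{equation}\label{Edelta}
\Delta'={}^tb\big(B^{-1}-(B+\Delta)^{-1}\big)b,\qquad \Delta=b\big(A'^{-1}-(A'+\Delta')^{-1}\big){}^tb .
\end{equation}
Using the two expressions of $M$, we deduce
\begin{equation}\label{Eexp}
{}^tM\Delta'M=\Delta+\Delta B^{-1}\Delta,\qquad {}^tM^{-1}\Delta M^{-1}=\Delta'-\Delta'(A'+\Delta')^{-1}\Delta' .
\end{equation}
So $M$ sends $\ker\Delta$ onto $\ker\Delta'$, and the rank of $\Delta$ is almost everywhere equal to a constant $r$. Note that $\ell_j>0$ if and only if $j\le r$.

\begin{defin}
The {\em reduced cocycle} $N:\im\Delta\to\im\Delta'$ is defined by $N\Delta^{1/2}=\Delta'^{1/2}M$. The spaces $\im\Delta$ carry the Euclidean norm of $\R^n$.
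\end{defin}

We introduce three symmetric matrices, which preserve $\im\Delta$:
\begin{gather*}
X=\id-\Delta^{1/2}(B+\Delta)^{-1}\Delta^{1/2},\qquad Y=\id-\Delta^{1/2}(A+\Delta)^{-1}\Delta^{1/2},\\
Z=\id-2\Delta^{1/2}(H+\Delta)^{-1}\Delta^{1/2}.
\end{gather*}

\begin{lemma}\label{LXYZ}
The matrices $X,Y,Z$ are positive definite and $X+Y\le2Z$. The eigenvalues of $Z$ on $\im\Delta$ are $z_j=e^{-2\artanh\theta_j}$ for $1\le j\le r$. For $w\in\im\Delta$ and $w'\in\im\Delta'$, we have
$$|Nw|^2=\langle X^{-1}w,w\rangle,\qquad |N^{-1}w'|^2=\langle Y'w',w'\rangle .$$
\end{lemma}

\begin{proof}
One checks that $X^{-1}=\id+\Delta^{1/2}B^{-1}\Delta^{1/2}$ and $Y^{-1}=\id+\Delta^{1/2}A^{-1}\Delta^{1/2}$. The last two formulas are then (\ref{Eexp}). Since $(A+\Delta)+(B+\Delta)=H+\Delta$, the convexity of the inverse on positive definite matrices gives
$$(A+\Delta)^{-1}+(B+\Delta)^{-1}\ge4(H+\Delta)^{-1},$$
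hence $X+Y\le2Z$. Finally, the eigenvalues of $(H+\Delta)^{-1}\Delta$ are $\frac{\theta_j}{1+\theta_j}$, so those of $Z$ are $\frac{1-\theta_j}{1+\theta_j}$.
\end{proof}

In particular $N^{\pm1}$ is bounded, and Oseledets' theorem applies to $N$.

\begin{lemma}\label{Lspec}
The exponents of $N$ are $\lambda_1,\dots,\lambda_r$, and $\lambda_j=0$ for $j>r$.
\end{lemma}

\begin{proof}
We first show that $M$ has no negative exponent. Put $C_k=(S_k-S_+)^{-1}$ for $k\ge1$. From $S'_{k+1}-S_+'=\Phi(S_k)-\Phi(S_+)$ we get $C'_{k+1}=A'^{-1}+MC_k\,{}^tM$. If $M_j=M(f^{-1}x)\cdots M(f^{-j}x)$, this gives
$$C_k(x)=\sum_{j=0}^{k-1}M_j\,A^{-1}(f^{-j}x)\,{}^tM_j .$$
The transposed cocycle $({}^tM_j)$ over $f^{-1}$ has the same exponents as $M$. If one of them were negative, then for almost every $x$ there would be $\eta\ne0$ such that ${}^tM_j\eta$ decays exponentially. Then $\langle C_k\eta,\eta\rangle$ would be bounded, which contradicts $S_k\to S_+$.

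By time reversal, $Df_{|G_-}$ has no positive exponent. So the exponents of $M$ on $\ker\Delta$, which is the projection of $G_-\cap G_+$, all vanish.

In the coordinates $(\delta q,\delta p-S_+\delta q)$, the matrix of $Df$ is block triangular with diagonal blocks $M$ and ${}^tM^{-1}$. This change of coordinates is bounded, so the exponents of $M$ are $\lambda_1,\dots,\lambda_n$. Therefore $\lambda_j=0$ for $j>r$, and $\lambda_1,\dots,\lambda_r$ are the exponents of $M$ on $\R^n/\ker\Delta$. This quotient cocycle is measurably conjugate to $N$ by $\Delta^{1/2}$. Almost every orbit returns infinitely often to a set on which the conjugacy and its inverse are bounded, so the two cocycles have the same exponents.
\end{proof}

\section{Lyapunov spectrum and mean angles}\label{ssize}

\subsection{The inequalities and their equality cases}

\begin{proof}[Proof of theorem \ref{Tineq}]
For $0\le m\le r$, put $\sigma(m)=\sum_{j=r-m+1}^r(\lambda_j-\ell_j)$. By lemma \ref{Lspec}, it suffices to prove that $\sigma(m)\ge0$, and that $\sigma(m)=0$ implies $\theta_j=\tanh\lambda_j$ almost everywhere for $r-m<j\le r$. Point (i) will follow, since then $\lambda_r\ge\ell_r>0$ if $r\ge1$.

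Assume first that $m\ge1$ is the dimension of the sum $E(x)$ of the Oseledets spaces of $N$ whose exponents are at most some given number. Let $N_E:E(x)\to E(fx)$ be the restriction of $N$. For a symmetric matrix $W$, let $W_E$ be the symmetric operator of $E$ defined by restricting the quadratic form of $W$. By lemma \ref{LXYZ},
\begin{equation}\label{ENE}
{}^tN_EN_E=(X^{-1})_E,\qquad (N_E\,{}^tN_E)^{-1}=Y_E' .
\end{equation}
The sum of the exponents in $E$ is the integral of the logarithm of the Jacobian of $N_E$. We compute it with each formula of (\ref{ENE}), use the invariance of $\mu$ and add the results. With lemma \ref{Ldet} of the appendix, we obtain
$$4\sum_{j=r-m+1}^r\lambda_j=\int\log\frac{\det(X^{-1})_E}{\det Y_E}\,d\mu\ \ge\ -2\int\log\det Z_E\,d\mu .$$
By the min-max principle, the eigenvalues of $Z_E$ in decreasing order are at most $z_r,\dots,z_{r-m+1}$ respectively. The right side is therefore at least $4(\ell_{r-m+1}+\dots+\ell_r)$, and $\sigma(m)\ge0$.

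Suppose that $\sigma(m)=0$. Then almost everywhere the eigenvalues of $Z_E$ are $z_r,\dots,z_{r-m+1}$, and the equality case of lemma \ref{Ldet} gives $(X^{-1})_E=Z_E^{-1}$ and $Y_E=Z_E$. By (\ref{ENE}),
$$(Z_E')^{-1}N_E=N_E\,{}^tN_EN_E=N_EZ_E^{-1}.$$
So these eigenvalues are invariant functions, hence constant almost everywhere, and $N_E$ preserves the corresponding eigenbundles. On the eigenbundle of $z_j$ it multiplies lengths by $z_j^{-1/2}=e^{\artanh\theta_j}$. Thus $\lambda_j=\artanh\theta_j$ for $r-m<j\le r$.

Any other $m\ge1$ lies strictly between two consecutive integers $m_1<m_2$, where $m_2$ is of the above kind and $m_1$ is of this kind or zero. The $\lambda_j$ with $r-m_2<j\le r-m_1$ are equal and the $\ell_j$ are ordered, so $\sigma$ is concave on $\{m_1,\dots,m_2\}$. It is non-negative at both ends, hence $\sigma(m)\ge0$. If $\sigma(m)=0$, concavity forces $\sigma(m_2)=0$, and we are back to the previous case.
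\end{proof}

\begin{proof}[Proof of corollary \ref{Csmall}]
In the chosen basis $H\le C\id$, so $\theta_r\ge q_+(\Delta)/C$ by the min-max principle. We conclude with $\lambda(\mu)=\lambda_r\ge\ell_r$.

For the equality, take $S(q,Q)=\frac12|Q-q|^2+U(q)$, where $U\ge0$ is periodic, $U(0)=0$ and $D^2U(0)=2(\cosh\lambda-1)\id$ with $\lambda=\artanh t$. The fixed point $(0,0)$ is strongly minimizing and has exponents $\pm\lambda$. At this point $b=\id$, $H=2\cosh\lambda\,\id$, $B=e^{-\lambda}\id$ and $B+\Delta=e^\lambda\id$. So $q_+(\Delta)/\|H\|=\tanh\lambda=t$.
\end{proof}

\subsection{Upper bounds}

By theorem \ref{Treal}, the mean angles give no upper bound for a positive exponent. One gets such a bound by comparing $\Delta$ with the twist constant.

\begin{prop}\label{Pupper}
Under the hypothesis of theorem \ref{Tineq}, let $\delta_1\ge\dots\ge\delta_n$ be the eigenvalues of $\Delta$ in the canonical coordinates. Then for every $k$,
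$$\lambda_1+\dots+\lambda_k\le\int\sum_{j=1}^k\arsinh\frac{\delta_j}{2\alpha}\,d\mu .$$
Equality holds for the fixed points of the previous proof, with $\alpha=1$.
\end{prop}

\begin{proof}
We may assume $k\le r$. Let $e^{\nu_1}\ge\dots\ge e^{\nu_r}>1$ be the singular values of $N$, so that $\sum_{j\le k}\lambda_j\le\int\sum_{j\le k}\nu_j\,d\mu$. By (\ref{Edelta}),
$$X^{-1}+X-2\cdot\id=\Delta^{1/2}\,{}^tb^{-1}\Delta'b^{-1}\Delta^{1/2}.$$
Hence the numbers $2\sinh\nu_j$ are the non-zero singular values of $\Delta'^{1/2}b^{-1}\Delta^{1/2}$. Horn's inequality for the singular values of a product gives
$$\prod_{j\le i}\sinh\nu_j\le\prod_{j\le i}\frac{\sqrt{\delta_j\delta_j'}}{2\alpha}\qquad(1\le i\le r).$$
The function $t\mapsto\arsinh e^t$ is convex and increasing, so it preserves weak majorization (see \cite{Bh} for these two facts). Therefore
$$\sum_{j\le k}\nu_j\le\sum_{j\le k}\arsinh\frac{\sqrt{\delta_j\delta_j'}}{2\alpha}\le\frac12\sum_{j\le k}\Big(\arsinh\frac{\delta_j}{2\alpha}+\arsinh\frac{\delta'_j}{2\alpha}\Big),$$
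and we integrate. For the fixed points, $\delta_j=2\sinh\lambda$.
\end{proof}

\subsection{Realization of all the admissible spectra}

For $s,t>0$, we define $h(s,t)>0$ by $\coth h(s,t)=\frac12(\coth s+\coth t)$. The function $h$ is symmetric, continuous and increasing in each variable, and $h(t,t)=t$.

\begin{lemma}\label{Lmodel}
Let $0\le r\le n$ and $K\ge2$, and let $\nu_{i,k}>0$ be given for $1\le i\le r$ and $k\in\Z/K\Z$. There is a $C^\infty$ globally positive diffeomorphism with a strongly minimizing orbit $(x_k)$ of period $K$ such that:
\begin{enumerate}
\item[$\bullet$] its positive exponents are the $r$ means $\frac1K\sum_k\nu_{i,k}$;
\item[$\bullet$] the non-zero numbers $\artanh\theta_j(x_k)$ are, up to order, the $r$ numbers $h(\nu_{i,k-1},\nu_{i,k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\le r$, put
$$\beta_{i,k}=\frac1{\sinh\nu_{i,k}},\qquad U_{i,k}=\tanh\frac{\nu_{i,k-1}}2+\tanh\frac{\nu_{i,k}}2 .$$
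For $i>r$, put $\beta_{i,k}=1$ and $U_{i,k}=0$. Let $\beta=\min\beta_{i,k}$, $\rho=(1/K,0,\dots,0)$ and $q_k=k\rho$. Choose smooth periodic functions $\gamma_i\ge0$ and $U\ge0$ with $\gamma_i(q_k)=\beta_{i,k}-\beta$, $U(q_k)=0$ and $D^2U(q_k)=\diag(U_{i,k})$. With $w=Q-q-\rho$ and $\psi(t)=\eps\sqrt{\eps^2+t^2}-\eps^2$, we define
$$S(q,Q)=\frac\beta2|w|^2+\sum_{i=1}^n\gamma_i(q)\psi(w_i)+U(q).$$
We have $\psi''>0$ and $|\psi'|\le\eps$. So $\frac{\partial^2S}{\partial q\partial Q}(\xi,\xi)\le-\frac\beta2|\xi|^2$ everywhere if $\eps$ is small, and $S$ generates a globally positive diffeomorphism. Since $S\ge0$ and $S(q_k,q_{k+1})=0$, the sequence $(q_k)$ is the projection of a strongly minimizing orbit.

As $\psi(0)=\psi'(0)=0$ and $\psi''(0)=1$, the Hessian of $S$ along this orbit splits into $n$ one-dimensional problems. In the $i$-th one, dropping the index $i$, we have $b(x_k)=\beta_k$ and $H(x_k)=\beta_{k-1}+\beta_k+U_k$. For $i>r$ this is a shear, for which $\Delta=0$ and the exponent is $0$. For $i\le r$, we find $H(x_k)=\coth\nu_{k-1}+\coth\nu_k$. By (\ref{Elin}), the linearized equation is
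$$\beta_{k-1}\xi_{k-1}+\beta_k\xi_{k+1}=(\coth\nu_{k-1}+\coth\nu_k)\,\xi_k .$$
It has the two solutions given by $\xi_{k+1}=e^{\pm\nu_k}\xi_k$, because $e^{\pm\nu}/\sinh\nu=\coth\nu\pm1$. They define the unstable and stable lines, which are transverse to the vertical and hence are $G_+$ and $G_-$. The positive exponent is the mean of the $\nu_k$. By (\ref{Elin}), $S_\pm-S_{-1}=\beta_ke^{\pm\nu_k}$. So $\Delta=2$ and $\Delta/H=\tanh h(\nu_{k-1},\nu_k)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Treal}]
Let $r$ be the number of positive $\ell_j$, and let $s\ge0$ be the smallest integer such that $\lambda_j=\ell_j$ for all $j>s$. By (ii) and (iii),
$$\lambda_k+\dots+\lambda_s>\ell_k+\dots+\ell_s\qquad(1\le k\le s),$$
and $s\le r$ by (i). We apply lemma \ref{Lmodel} with $\nu_{i,k}=\ell_i$ for $s<i\le r$. If $s=0$, we are done. Otherwise we choose the first $s$ rows in two steps.

\smallskip
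{\em First step: exact mean angles, with exponents that are too small.} By lemma \ref{Lperm}, there are permutations $\pi_1,\dots,\pi_J$ of $\{1,\dots,s\}$ such that $\frac1J\sum_t\ell_{\pi_t(i)}<\lambda_i$ for all $i\le s$. Let $L$ be a large even integer. For $j\le s$, let $m_j\ge\ell_s$ be the unique solution of
$$2h(\ell_s,m_j)+(L-2)m_j=L\ell_j .$$
Then $m_1\ge\dots\ge m_s=\ell_s$ and $m_j\le\frac L{L-2}\ell_j$. We take $K=JL$. For $i\le s$, the row $(\nu_{i,k})_k$ is made of $J$ blocks of length $L$, the $t$-th block being
$$(\ell_s,m_{\pi_t(i)},\dots,m_{\pi_t(i)}).$$
Up to order, the list $(h(\nu_{i,k-1},\nu_{i,k}))_{i\le s}$ is $(h(\ell_s,m_j))_{j\le s}$ for $2J$ values of $k$, and it is $(m_j)_{j\le s}$ for the others. These two lists are non-increasing in $j$, and their entries are at least $\ell_s$, so they dominate the entries coming from the rows $i>s$. The mean angles are therefore exactly $\ell_1,\dots,\ell_n$. The mean of the $i$-th row is at most $\frac L{L-2}\cdot\frac1J\sum_t\ell_{\pi_t(i)}$, which is less than $\lambda_i$ if $L$ is large.

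\smallskip
{\em Second step: raising the exponents.} For each $i\le s$, replace $\coth\nu_{i,k}$ by $\coth\nu_{i,k}+(-1)^k\tau_i$, where
$$0\le\tau_i<\min_{k\ \rm odd}(\coth\nu_{i,k}-1).$$
This makes sense because $K$ is even, and it changes none of the numbers $h(\nu_{i,k-1},\nu_{i,k})$. The mean of the $i$-th row is continuous in $\tau_i$ and tends to $+\infty$ at the right end of the interval. So it equals $\lambda_i$ for some $\tau_i$.
\end{proof}

\section{Subactions and shape of the support}\label{sshape}

In this section, $v$ is a fixed subaction such that $\tA=\tA(v)$ is not empty, and $\Ac=\Ac(v)$. We identify subsets of $\T^n$ with their lifts.

\subsection{Reminders on subactions}

The facts of this subsection are standard (see \cite{GT,Z10,BZ}). Integrating the twist condition gives
\begin{equation}\label{Ecoer}
S(q,Q)\ge\frac\alpha2|Q-q|^2-{\rm const}\,(1+|Q-q|).
\end{equation}
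For a subaction $g$, we put
$$T_-g(Q)=\min_q\big(g(q)+S(q,Q)\big),\qquad T_+g(q)=\max_Q\big(g(Q)-S(q,Q)\big).$$
These are subactions, and $T_+g\le g\le T_-g$. The oscillations of all subactions have a common bound. By (\ref{Ecoer}), the extrema are attained with $|Q-q|$ uniformly bounded, so the functions $T_\pm g$ have a common Lipschitz constant.

A calibrated configuration is minimizing, hence it is the projection of an orbit $(q_k,p_k)$. If $g$ calibrates this orbit, then $T_\pm g(q_k)=g(q_k)$, and
$$g(q_{k+1})-S(\cdot,q_{k+1})\le g\le g(q_{k-1})+S(q_{k-1},\cdot)$$
with equality at $q_k$. So $g$ is differentiable at $q_k$ and $dg(q_k)=p_k$. The twist condition then gives
\begin{equation}\label{Euniq}
\begin{aligned}
g(q_k)-g(y)=S(y,q_k)&\ \Longrightarrow\ y=q_{k-1},\\
g(y)-g(q_k)=S(q_k,y)&\ \Longrightarrow\ y=q_{k+1}.
\end{aligned}
\end{equation}
The set $\tA$ is compact and is a graph, so it is a continuous graph over $\Ac$. Each $S_k$ is continuous on $\tA$.

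\begin{defin}
A subaction $g$ is {\em strict} if $g=v$ on $\Ac$ and $g(Q)-g(q)<S(q,Q)$ whenever $q\notin\Ac$ and $Q\notin\Ac$.
\end{defin}

By (\ref{Euniq}), the inequality is then strict as soon as one of the two points is outside $\Ac$. Hence $T_+g<g<T_-g$ outside $\Ac$. The subactions $T_\pm g$ are strict too. Indeed, $T_-g(Q)-T_-g(q)=S(q,Q)$ implies $T_-g(q)\le g(q)$, that is $q\in\Ac$, and the case of $T_+$ is symmetric.

\begin{lemma}\label{Lstrict}
There exists a strict subaction.
\end{lemma}

\begin{proof}
Take $g=\sum_{k\ge0}2^{-k-2}(T_-^kv+T_+^kv)$. If $g(Q)-g(q)=S(q,Q)$, the same equality holds for each $T_\pm^kv$. Then
$$T_-^{k+1}v(Q)\le T_-^kv(q)+S(q,Q)=T_-^kv(Q).$$
So $T_-^kv(Q)=v(Q)$ for all $k$, and hence $T_-^kv(q)=v(q)$. In the same way $T_+^kv(q)=v(q)$. There are thus arbitrarily long $v$-calibrated chains that end at $q$ and that start at $q$. Their steps are bounded, so $q\in\Ac$ by compactness.
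\end{proof}

\subsection{Propagation of second order bounds}

The operators $T_\pm$ act on one-sided Hessian bounds as the Riccati map does.

\begin{lemma}\label{Lprop}
Let $g$ be a subaction that calibrates the orbit of $x=(q,p)$, and let $F(x)=(Q,P)$.
\begin{enumerate}
\item We have $\partial^2T_-g(Q)\le S_1'$. If $W>S_{-1}$ and $\partial^2g(q)\le W$ (resp. $\ge W$), then $\partial^2T_-g(Q)\le\Phi(W)$ (resp. $\ge\Phi(W)$).
\item We have $\partial^2T_+g(q)\ge S_{-1}$. If $W<S_1'$ and $\partial^2g(Q)\le W$ (resp. $\ge W$), then $\partial^2T_+g(q)\le\Phi^{-1}(W)$ (resp. $\ge\Phi^{-1}(W)$).
\end{enumerate}
\end{lemma}

\begin{proof}
The second point is the first one for $\check S$ and $-g$. To prove the first, we put, for a matrix $L$,
$$\chi(t,z)=g(q+Lz+t)+S(q+Lz+t,Q+z).$$
By (\ref{Euniq}), $0$ is the only minimizer of $\chi(\cdot,0)$. So for each $\rho>0$, we have $T_-g(Q+z)=\min_{|t|\le\rho}\chi(t,z)$ when $z$ is small enough.

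Take first $L=0$. For $\eps>0$ and $\rho$ small, the functions $z\mapsto\chi(t,z)-\frac12\langle S_1'z,z\rangle-\eps|z|^2$ with $|t|\le\rho$ are concave on a common ball. So is their minimum, which proves $\partial^2T_-g(Q)\le S_1'$.

Take now $L=(W-S_{-1})^{-1}b$. For $y=Lz+t$, we have
$$\langle Wy,y\rangle+D^2S(q,Q)(y,z)^2=\langle(W-S_{-1})t,t\rangle+\langle\Phi(W)z,z\rangle .$$
If $\partial^2g(q)\le W$, we deduce that $\chi(t,z)-\frac12\langle\Phi(W)z,z\rangle-\eps|z|^2$ is concave in $z$ near $(0,0)$, and we conclude as before. If $\partial^2g(q)\ge W$, then $\chi(t,z)-\frac12\langle\Phi(W)z,z\rangle+\eps|z|^2$ is convex in $(t,z)$ near $(0,0)$, because $W-S_{-1}>0$. Its minimum over the ball $|t|\le\rho$ is then convex in $z$.
\end{proof}

\begin{lemma}\label{Lseq}
There are strict subactions $v_k$, $k\ge1$, such that $v_{k+1}<v_k$ outside $\Ac$ and
$$\forall x=(q,p)\in\tA,\qquad S_{-k}(x)\le\partial^2v_k(q)\le S_+(x).$$
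\end{lemma}

\begin{proof}
Let $g_0$ be strict and put $g_k=T_-^kg_0$. Since $g_k<g_{k+1}$ outside $\Ac$, we can choose positive numbers $\eps_k\to0$ such that $g_k+\eps_k<g_{k+1}$ on $\{d(\cdot,\Ac)\ge1/k\}$. We define
$$a=\inf_{k\ge1}(g_k+\eps_k).$$
This is a Lipschitz subaction, equal to $v$ on $\Ac$. If $q\notin\Ac$, then $g_k(q)+\eps_k<g_j(q)$ for some $k$ and all $j>k$. So the infimum is attained at $q$, say for the index $i$, and
$$a(Q)-a(q)\le g_i(Q)-g_i(q)<S(q,Q).$$
Thus $a$ is strict.

Fix $m\ge1$. On $\Ac$ we have $g_k+\eps_k>a$ for every $k$. So in a neighborhood of $\Ac$ the indices $k<m$ play no role, and
$$a=T_-^ma_m,\qquad\text{where}\quad a_m=\inf_{k\ge m}(g_{k-m}+\eps_k).$$
The subaction $a_m$ equals $v$ on $\Ac$. Applying the first point of lemma \ref{Lprop} $m$ times, we get $\partial^2a\le S_m$ on $\Ac$. As $m$ is arbitrary, $\partial^2a\le S_+$ on $\Ac$.

We take $v_k=T_+^ka$. The bounds follow by induction from the second point of lemma \ref{Lprop}, because $S_{-k}'<S_+'<S_1'$, $\Phi^{-1}(S_+')=S_+$ and $\Phi^{-1}(S'_{-k})=S_{-k-1}$.
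\end{proof}

\subsection{Construction of the subaction}

A function that is both semiconcave and semiconvex on a ball is locally $C^{1,1}$ there. By lemma \ref{Lseq} and compactness, $\Ac$ has for each $k$ an open neighborhood $\Omega_k$ on which $v_k$ is locally $C^{1,1}$, with the following property. For almost every $y\in\Omega_k$, there is $\hat x=(\hat q,\hat p)\in\tA$ such that
\begin{equation}\label{EOmega}
|y-\hat q|<\frac1k\qquad\text{and}\qquad S_{-k}(\hat x)-\frac1k\id\le D^2v_k(y)\le S_+(\hat x)+\frac1k\id .
\end{equation}
These neighborhoods may shrink to $\Ac$, so we cannot simply let $k$ tend to infinity. We glue the $v_k$ together instead. The cut-offs are functions of the differences between subactions, and this preserves the subaction inequality.

\begin{proof}[Proof of theorem \ref{Tsub}]
{\em First step: gluing.} We build strict subactions $w_k\ge v_k$ with $w_k=v_k$ near $\Ac$, starting from $w_1=v_1$. Given $w_{k-1}$, put $e=w_{k-1}-v_k$. This function is non-negative, vanishes exactly on $\Ac$, and is $C^{1,1}$ near $\Ac$. So there is $\Lambda>0$ such that $|de|^2\le\Lambda e$ on a smaller open neighborhood $O$ of $\Ac$. We may assume that $O\subset\Omega_k\cap\{d(\cdot,\Ac)<1/k\}$ and that $e$ is $C^{1,1}$ on $O$.

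Choose $\tau\in(0,2^{-k})$ with $\{e\le\tau\}\subset O$. Since $\int_0^\tau dt/t=\infty$, there is a smooth function $\phi:\R\to\R$ such that
$$\phi=0\text{ near }(-\infty,0],\quad 0\le\phi'\le1,\quad \phi'=1\text{ on }[\tau,\infty),\quad |t\phi''(t)|\le2^{-k}/\Lambda .$$
We put $w_k=v_k+\phi(e)$. The map $(s,t)\mapsto t+\phi(s-t)$ is non-decreasing in each variable, and adding a constant to both variables adds this constant to its value. Hence
$$w_k(Q)-w_k(q)\le\max\{w_{k-1}(Q)-w_{k-1}(q),\ v_k(Q)-v_k(q)\},$$
and $w_k$ is a strict subaction. Clearly $w_k\ge v_k$, with equality near $\Ac$. We also have $0\le w_{k-1}-w_k\le2^{-k}$, and this difference is constant on $\{e\ge\tau\}$. Almost everywhere on $O$,
\begin{equation}\label{Ehess}
D^2w_k=\phi'(e)D^2w_{k-1}+(1-\phi'(e))D^2v_k+R_k,
\end{equation}
where $R_k=\phi''(e)\,de\otimes de$ has norm at most $2^{-k}$.

The $w_k$ converge uniformly to a subaction $w$, equal to $v$ on $\Ac$. If $q,Q\notin\Ac$, then $w(Q)-w(q)=w_k(Q)-w_k(q)$ for large $k$. So $w$ is strict.

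\smallskip
{\em Second step: the Hessian of $w$.} Fix $x=(q,p)\in\tA$ and $\eps>0$. Choose $m$ such that $\|S_{\pm m}(x)-S_\pm(x)\|\le\eps$. Then choose $\delta>0$ such that $\|S_{\pm m}(\hat x)-S_{\pm m}(x)\|\le\eps$ for all $\hat x\in\tA$ with $|\hat q-q|\le2\delta$. Take $j\ge m$ with $1/j\le\min(\delta,\eps)$. Finally, let $\Bc\subset\Omega_j$ be a ball centered at $q$, of radius at most $\delta$, on which $w_j=v_j$.

For $k\ge j$ we have $S_{-m}\le S_{-k}$ and $S_+\le S_m$. So (\ref{EOmega}) gives
$$S_-(x)-3\eps\id\le D^2v_k\le S_+(x)+3\eps\id\qquad\text{almost everywhere on }\Bc\cap\Omega_k .$$
By induction and (\ref{Ehess}), each $w_k$ with $k\ge j$ is locally $C^{1,1}$ on $\Bc$, and its Hessian satisfies the same bounds up to an error $\sum_{i>j}2^{-i}\le\eps$. Such bounds are convexity statements, so they pass to the limit. Therefore $w$ is $C^{1,1}$ on $\Bc$ and
\begin{equation}\label{Ew}
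S_-(x)-4\eps\id\le D^2w\le S_+(x)+4\eps\id\qquad\text{almost everywhere on }\Bc .
\end{equation}

\smallskip
{\em Third step: smoothing outside $\Ac$.} The function $\gamma=\frac12\min(w-T_+w,\,T_-w-w)$ is continuous, zero on $\Ac$ and positive elsewhere. Any continuous periodic $u$ with $|u-w|\le\gamma$ is a subaction, because
$$u(Q)-u(q)\le\tfrac12\big(w(Q)-T_+w(q)\big)+\tfrac12\big(T_-w(Q)-w(q)\big)\le S(q,Q).$$
Let $(\chi_i)_{i\ge1}$ be a smooth locally finite partition of unity of $\T^n\setminus\Ac$, with compact supports whose diameters tend to $0$. Let $w^{(i)}$ be the convolution of $w$ with a non-negative mollifier of radius at most $2^{-i}$. We take this radius so small that $|w^{(i)}-w|\le\gamma$ on $\supp\chi_i$. If $w$ is $C^{1,1}$ near $\supp\chi_i$, we also require
$$\|D^2\chi_i\|\,|w^{(i)}-w|+2|d\chi_i|\,|dw^{(i)}-dw|\le2^{-i}.$$
Then $u=w+\sum_i\chi_i(w^{(i)}-w)$ is a subaction, equal to $v$ on $\Ac$ and $C^\infty$ outside $\Ac$.

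Let $x$, $\eps$ and $\Bc$ be as in the second step. A small enough ball $\Bc'\subset\Bc$ centered at $q$ meets $\supp\chi_i$ only for large $i$. We may thus assume that the sum of $2^{-i}$ over these indices is at most $\eps$, and that the $2^{-i}$-neighborhoods of these supports lie in $\Bc$. On $\Bc'$, the Hessian of $w+\sum_{i\le I}\chi_i(w^{(i)}-w)$ is then a convex combination of $D^2w$ and of averages of $D^2w$ over subsets of $\Bc$, up to an error $\eps$. Letting $I\to\infty$, we obtain (\ref{Ew}) for $u$ on $\Bc'$, with $5\eps$ in place of $4\eps$. Hence $u$ is $C^{1,1}$ and $S_-(x)\le\partial^2u(q)\le S_+(x)$. Since $u$ calibrates the orbits of $\tA$, the graph $\Gamma$ contains $\tA$.

\smallskip
{\em Fourth step: the cone.} For $y,z\in\Bc'$, we can write
$$du(y)-du(z)=W(y-z)\qquad\text{with}\qquad S_-(x)-5\eps\id\le W\le S_+(x)+5\eps\id .$$
To see this, mollify $u$, average the Hessian along $[z,y]$ and extract a limit. Letting $\eps\to0$, we get $G_-(x)\le P_x\Gamma\le G_+(x)$. If $G_-(x)=G_+(x)$, the same formula shows that $du$ is strictly differentiable at $q$. If this holds on all of $\tA$, then $du$ is strictly differentiable everywhere, hence $C^1$.
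\end{proof}

\subsection{Tangent cones and Lyapunov exponents}

\begin{proof}[Proof of corollary \ref{Ccone}]
For a suitable normalization of $S$, the support of $\mu$ is contained in some $\tA(v)$. This is proposition \ref{Pmather} if $\mu$ is ergodic and minimizing, and it is proved in \cite{GT} if $\mu$ is strongly minimizing. Then $P_x(\supp\mu)\subset P_x\Gamma$, and theorem \ref{Tsub} gives the first assertion.

Let $w_i=(\xi_i,W_i\xi_i)$, $i=1,2$, be two vectors of the cone, with $S_-\le W_i\le S_+$. The matrix $W_i-S_-$ vanishes on $\ker\Delta$, so $w_i$ is $\omega$-orthogonal to $G_-\cap G_+$. Hence the cone lies in $G_-+G_+$, on which $\omega$ has rank $2r$ almost everywhere. This is the number of non-zero exponents.

Next, $-\Delta\le W_2-W_1\le\Delta$ and $\Delta\le\theta_1H$. So
$$|\omega(w_1,w_2)|=|\langle(W_2-W_1)\xi_1,\xi_2\rangle|\le\theta_1\langle H\xi_1,\xi_1\rangle^{1/2}\langle H\xi_2,\xi_2\rangle^{1/2},$$
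that is $\kappa\le\theta_1$. The function $\kappa$ is upper semicontinuous, hence measurable. Theorem \ref{Tineq} gives $\lambda_1+\dots+\lambda_n\ge\ell_1\ge\int\artanh\kappa\,d\mu$.
\end{proof}

\begin{remk}
The bounds of theorem \ref{Tsub} are attained in every dimension. Consider the time-$t$ map, with $t>0$ small, of the Hamiltonian $\sum_i(\frac12p_i^2+\cos2\pi q_i)$. For a suitable normalization, the product of the upper separatrices $p_i=2|\sin\pi q_i|$ is a set $\tA(v)$. Its paratingent cone at the origin contains both $G_-$ and $G_+$, which are the graphs of $-2\pi\id$ and $2\pi\id$.
\end{remk}

\section{Appendix}

\subsection{Two lemmas of linear algebra}

\begin{lemma}\label{Ldet}
Let $X,Y,Z$ be positive definite matrices with $X+Y\le2Z$, and let $E$ be a non-zero subspace. Then
$$\frac{\det(X^{-1})_E}{\det Y_E}\ge(\det Z_E)^{-2}.$$
In case of equality, $X_E=Y_E=Z_E$ and $(X^{-1})_E=Z_E^{-1}$.
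\end{lemma}

\begin{proof}
Block inversion gives $(X^{-1})_E\ge(X_E)^{-1}$. On positive definite matrices, $\log\det$ is strictly increasing and strictly concave. So $\det(X^{-1})_E\ge(\det X_E)^{-1}$ and
$$\det X_E\det Y_E\le\Big(\det\frac{X_E+Y_E}2\Big)^2\le(\det Z_E)^2 .$$
The three inequalities are equalities only if $(X^{-1})_E=(X_E)^{-1}$, $X_E=Y_E$ and $X_E+Y_E=2Z_E$.
\end{proof}

The next lemma is a variant of Rado's theorem on majorization.

\begin{lemma}\label{Lperm}
Let $\lambda,\ell\in\R^s$ have non-increasing coordinates, with $\sum_{j\ge k}\lambda_j>\sum_{j\ge k}\ell_j$ for $1\le k\le s$. There are permutations $\pi_1,\dots,\pi_J$ such that $\frac1J\sum_t\ell_{\pi_t(i)}<\lambda_i$ for every $i$.
\end{lemma}

\begin{proof}
It suffices to show that the convex hull of the permutations of $\ell$ meets the open set $\{y\,;\ y_i<\lambda_i\text{ for all }i\}$, since the weights can then be taken rational. If it does not, there is $c\ne0$ with non-negative coordinates such that $\langle c,\lambda\rangle\le\sum_ic_i\ell_{\pi(i)}$ for every permutation $\pi$. Let $c^*$ be the non-decreasing rearrangement of $c$. Then $\langle c^*,\lambda\rangle\le\langle c,\lambda\rangle\le\langle c^*,\ell\rangle$. But $c^*$ is a non-zero combination, with non-negative coefficients, of the indicator vectors of the sets $\{k,\dots,s\}$. So $\langle c^*,\lambda\rangle>\langle c^*,\ell\rangle$, a contradiction.
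\end{proof}

\subsection{Ergodic minimizing measures are calibrated}

For Tonelli Lagrangians, the following fact goes back to Mather's theory \cite{M}. We give a proof in our setting.

\begin{prop}\label{Pmather}
An ergodic minimizing measure $\mu$ has compact support. For a suitable normalization of $S$, this support is contained in $\tA(v)$ for some subaction $v$.
\end{prop}

\begin{proof}
Take an orbit $(q_k,p_k)$ that is dense in $\supp\mu$ and returns to some compact set at infinitely many positive times. Fix $i$, and let $m\in\Z^n$ be a closest point to $q_{i+1}-q_i$. Subtract $m$ from the $i$-th step. Then add it back, one unit vector at a time, at later steps that start in the compact set. All the points are unchanged modulo $\Z^n$, and each of the later changes has a bounded cost. By minimality, $S(q_i,q_{i+1})\le{\rm const}\,(1+|m|)$. By (\ref{Ecoer}) the steps are bounded, so $\supp\mu$ is compact.

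Put $\rho=\int(Q-q)\,d\mu$ and $s=\int S\,d\mu$. A chain $y_0,\dots,y_k$ with $k\ge1$ is {\em closed} if $y_k-y_0\in\Z^n$. Let $\Kc\subset\R^n\times\R$ be the convex hull of the points $\big(\frac{y_k-y_0}k,t\big)$, where the chain is closed and $t$ is at least its mean action.

We claim that $(\rho,s-\eps)\notin\Kc$ for $\eps>0$. Suppose otherwise, and take an orbit with $q_k-q_0=k\rho+o(k)$ whose action between the times $0$ and $k$ is $ks+o(k)$. Fix a small $\eta>0$. Starting from $q_0$, we follow finitely many closed chains, repeated in suitable proportions, for a time $(1-\eta)k+O(1)$. The displacement is $(1-\eta)k\rho+O(1)$ and the action is at most $(1-\eta)k(s-\eps)+O(1)$. For large $k$, we can then reach $q_k$ at time $k$ with steps of length at most $|\rho|+1$. These last steps cost at most ${\rm const}\cdot\eta k$, with a constant independent of $\eta$. If $\eta$ is small and $k$ is large, this contradicts minimality.

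So $(\rho,s)$ is not interior to $\Kc$. As $\Kc$ projects onto $\R^n$ and is stable by upward translations, there is $c\in\R^n$ such that $t\ge s+\langle c,\xi-\rho\rangle$ for all $(\xi,t)\in\Kc$. We replace $S$ by $S-\langle c,Q-q-\rho\rangle-s$. Now every closed chain has non-negative action, and $\int S\,d\mu=0$.

Let $v(Q)$ be the infimum of the actions of the chains from $\Z^n$ to $Q$. This function is periodic and satisfies $v(Q)\le v(q)+S(q,Q)$. It is bounded, because any chain can be closed with one bounded step. By (\ref{Ecoer}), the last step of an almost optimal chain is bounded, so $v$ is Lipschitz. Finally, the continuous function $S(q,Q)+v(q)-v(Q)$ is non-negative and has zero integral, so it vanishes on $\supp\mu$.
\end{proof}

\end{document}
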